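\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\low}{\mathrm{low}}

\title{Fair Distribution of Welfare without Submodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study agents who choose an alternative of maximum welfare and share that welfare by means of transfers. The welfare-sharing core of Babaioff and Feige requires that no agent lose relative to a reference point, and that no set of agents receive more than its best alternative would give it. They proved that this core is nonempty when the maximum welfare is a submodular function of the set of agents. In general it can be empty. We drop the hypothesis, and determine the exact factor by which the upper bounds must then be relaxed. For arbitrary instances with $n$ agents it is $2-\frac1{n-1}$. For the allocation of items it is $\frac32$ with subadditive valuations, $\frac54$ with XOS valuations, and $4-2\sqrt2$ with submodular valuations. A single decomposable mechanism attains all four factors, and agrees with the solution of Babaioff and Feige whenever that solution exists. We also extend their Lorenz domination theorem. This costs a constant factor for subadditive valuations, and a factor of $\Theta(\log n)$ in general.
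\end{abstract}

\section{Introduction}

\subsection{Background}\label{sec:background}

Agents who replace a default outcome by one of higher welfare have to decide who pays whom. Babaioff and Feige~\cite{BF} proposed to constrain this decision from both sides. Each agent should do at least as well as under the default (\emph{domination}). No set $S$ of agents should receive more than the welfare $W(S)$ that it would enjoy if it could dictate the outcome (the \emph{anticore}, or the stand alone test of Moulin~\cite{Moulin}). The solutions that meet both requirements form the \emph{welfare-sharing core}, or WS-core.

Their main results state that if $W$ is submodular, then the WS-core is nonempty, and one of its members, called \emph{lex-max-WS}, Lorenz dominates all the others. They also prove nonemptiness when the difference between $W$ and the default welfare is monotone. The function $W$ is submodular when students are matched to rooms, and more generally when items are gross substitutes~\cite{AM}. However, it can fail to be submodular even if every agent has a submodular valuation over the items~\cite{LLN,BF}.

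Here is an example of what can then go wrong. Three students share three pieces of equipment. Each of the first two students needs one particular piece. The third student can carry out either one of two projects, but not both. Within a project, values add up.

\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
Example 1 & {\bf Item 1} & {\bf Item 2} & {\bf Item 3}\\ \hline\hline
{\bf Student 1} & 1 & 0 & 0\\ \hline
{\bf Student 2} & 0 & 1 & 0\\ \hline
{\bf Student 3}, first project & 1 & 1 & 0\\
{\bf Student 3}, second project & 0 & 0 & 1\\ \hline
\end{tabular}
\end{center}

By default student~3 chooses first, and obtains value~2. Giving item $i$ to student $i$ raises the welfare to~3. If the final utilities are $u_1,u_2,u_3$, then domination implies
\[
(u_1+u_3)+(u_2+u_3)=3+u_3\ge5.
\]
But $W(\{1,3\})=W(\{2,3\})=2$. Hence the WS-core is empty, and one of these two pairs must exceed its upper bound by a factor of at least $\frac54$.

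Since the students cannot be forced to leave the default, we keep domination exact and ask how far the upper bounds need to move. We shall see that among all instances with XOS valuations, of any size and with any default, Example~1 is a worst one.

\subsection{The model}

We use the model of~\cite{BF}. An instance $I$ has a set $\N$ of $n\ge2$ agents and a finite set of alternatives. Agent $i$ has value $v_i(A)\ge0$ for alternative $A$, and her utility is her value plus the transfer that she receives. Nonnegativity is a normalization, which gives meaning to multiplicative factors: arbitrary valuations can be shifted so that the worst alternative of each agent has value~0.

For a vector $x$ we write $x(S)=\sum_{i\in S}x_i$, and for a number $t$ we write $t^+=\max\{t,0\}$. Let
\[
W(S)=\max_A\sum_{i\in S}v_i(A).
\]
This function, denoted $W_{max}$ in~\cite{BF}, is monotone and subadditive. The \emph{reference point} is an arbitrary distribution $\pi$ over alternatives, and $d_i=\E_{B\sim\pi}[v_i(B)]$ is the \emph{disagreement utility} of agent $i$. Note that $d(S)\le W(S)$.

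A \emph{solution} consists of a welfare maximizing alternative $A^*$ and transfers that sum to~0. We identify it with its utility vector, which can be any $u$ with $u(\N)=W(\N)$. The \emph{gain} of agent $i$ is $u_i-d_i$. The instance obtained by keeping only the agents of $S$, and all the alternatives, is denoted by $I_S$.

In an \emph{item allocation} instance there is a finite set $\M$ of items, and an alternative is a tuple $(A_1,\dots,A_n)$ of disjoint bundles. Its value to agent $i$ is $v_i(A_i)$, where $v_i$ is monotone and $v_i(\emptyset)=0$. A valuation $v$ is \emph{subadditive} if $v(X\cup Y)\le v(X)+v(Y)$ for all $X,Y$. It is \emph{XOS} if it is a maximum of nonnegative additive functions, and \emph{submodular} if marginal values are nonincreasing. Submodular valuations are XOS, and XOS valuations are subadditive~\cite{LLN}. These are conditions on sets of items, and none of them makes $W$ submodular on sets of agents.

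\subsection{Our contribution}

{\bf Theorem (informal).} {\em There is a decomposable mechanism, defined on all instances, that maximizes welfare, dominates the reference point, and satisfies the anticore constraints up to the following factors. None of the factors can be improved, even without decomposability.}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|c|c|}
\hline
{\bf Valuations} & submodular & XOS & subadditive & arbitrary\\ \hline
{\bf Optimal factor} & $4-2\sqrt2\approx1.172$ & $5/4$ & $3/2$ & $2-\frac1{n-1}$\\ \hline
\end{tabular}
\end{center}

Our results, in more detail, are the following.

\begin{enumerate}
\item Theorem~\ref{thm:main} establishes the four factors and their optimality. The upper bounds on individual agents need no relaxation.
\item For subadditive valuations, no relaxation at all is needed if each disagreement utility is at most the proportional share. See Proposition~\ref{pro:RP}.
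\item We extend lex-max-WS to a mechanism that selects a unique solution in every instance, and prove its strong decomposability with no assumption on $W$. See Theorem~\ref{thm:mechanism}.
\item One can also Lorenz dominate every vector that obeys the unrelaxed constraints. A factor of $\frac e{e-1}$ suffices for XOS valuations, a factor of 5 suffices for subadditive valuations, and the general answer is $\Theta(\log n)$. See Theorem~\ref{thm:lorenz}. We do not determine the optimal constants for this stronger requirement.
\end{enumerate}

\section{The Approximate Welfare-Sharing Core}

\begin{definition}[$\alpha$-WS-core]
For $\alpha\ge1$, the \emph{$\alpha$-WS-core} is the set of solutions $u$ such that $u_i\ge d_i$ for every agent $i$, and $u(S)\le\alpha W(S)$ for every $S\subseteq\N$.
\end{definition}

The case $\alpha=1$ is the WS-core. If existence is to hold for every population and every reference point, then any violation of submodularity forces a relaxation. Indeed, take two sets $S,T$, and consider $I_{S\cup T}$ with an alternative that is best for $S\cap T$ as the reference point. A member $u$ of its WS-core satisfies
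\[
W(S)+W(T)\ge u(S\cup T)+u(S\cap T)\ge W(S\cup T)+W(S\cap T).
\]

We now state the main theorem.

\begin{theorem}\label{thm:main}
Fix an instance, a reference point $\pi$, and a welfare maximizing alternative $A^*$. The $\alpha$-WS-core contains a solution $u$ with $u_i\le\max\{v_i(A^*),d_i\}$ for all $i$, where:
\begin{enumerate}
\item $\alpha=2-\frac1{n-1}$ for every instance.
\item $\alpha=\frac32$ for item allocation with subadditive valuations.
\item $\alpha=\frac54$ for item allocation with XOS valuations.
\item $\alpha=4-2\sqrt2$ for item allocation with submodular valuations.
\end{enumerate}
In each case and for every smaller $\alpha\ge1$, there is an instance of that kind whose $\alpha$-WS-core is empty, with a single Pareto optimal alternative as the reference point.
\end{theorem}

In such a solution, money goes only to the agents who are hurt by the move to $A^*$, and it exactly covers their losses. In particular, $u_i\le W(\{i\})$ for all $i$. As in~\cite{BF}, we call a solution with this last property \emph{reasonable from above}.

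Theorem~\ref{thm:main} is proved in Appendix~\ref{app:main}. As in the Bondareva--Shapley theorem~\cite{Bondareva,Shapley} and in~\cite{BF}, the starting point is duality. Here it leads to a rounding problem. An adversary draws a random set of agents, with arbitrary correlations. Each agent who is present must be given a prescribed mixture of her value in $A^*$ and her value in the reference allocation. The more often she is present, the more the mixture leans toward the reference allocation. Hence the harmful conflicts are between a frequent agent who wants her old bundle and a rare agent who wants her new one, and the frequent agent seldom meets such a rival. We exploit this asymmetry separately for each class of valuations.

For one standard reference point the factor can be reduced to~1. If valuations are strictly increasing, then under Random Priority the first agent takes all the items, and $d_i$ is the \emph{proportional share} $v_i(\M)/n$.

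\begin{proposition}\label{pro:RP}
If the valuations are subadditive and $d_i\le v_i(\M)/n$ for all $i$, then the WS-core is nonempty.
\end{proposition}

\begin{proof}
By monotonicity we may assume that $A^*$ allocates every item. Regard its $n$ bundles as rooms, to be matched to the agents. The welfare function $W'$ of this matching instance satisfies $W'\le W$ and $W'(\N)=W(\N)$. By~\cite{BF}, a matching instance has a nonempty WS-core for every reference point. Apply this to a uniformly random matching. It gives agent $i$ expected value $\frac1n\sum_jv_i(A_j^*)$ (a fixed partition guarantee, in the terminology of~\cite{BM}), which is at least $v_i(\M)/n$ by subadditivity. The resulting solution lies in the WS-core of the original instance.
\end{proof}

\section{Decomposability}

A set $S$ of agents is a \emph{component} if for every two alternatives $A,B$ there is an alternative that is at least as good as $A$ for each agent in $S$, and at least as good as $B$ for each agent outside $S$. Denote such an alternative by $[A,B]_S$. The definition in~\cite{BF} asks for equal values, but only when $A$ is Pareto optimal for $S$ and $B$ is Pareto optimal for $\N\setminus S$. The two definitions are equivalent, because for any set of agents, every alternative is weakly dominated by a Pareto optimal one.

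Following~\cite{BF}, a solution is \emph{weakly decomposable} if the net transfer into every component is~0. A mechanism is \emph{strongly decomposable} if, whenever $S$ is a component of $I$, each agent of $S$ gets the same (expected) utility in $I$ and in $I_S$. We refer to the minimal nonempty components as \emph{blocks}. The first part of the next lemma is essentially from~\cite{BF}.

\begin{lemma}\label{lem:blocks}
The blocks partition $\N$, every component is a union of blocks, and $W(S)=\sum_KW(S\cap K)$ for every $S$, where $K$ ranges over the blocks. Moreover, if $S$ is a component, then the blocks of $I_S$ are the blocks of $I$ that lie in $S$.
\end{lemma}

\begin{proof}
Components are closed under complement. They are closed under intersection, as $[[A,B]_S,B]_T$ can serve as $[A,B]_{S\cap T}$. This gives the first two claims. For a component $K$, combining the best alternatives for $S\cap K$ and $S\setminus K$ shows that $W(S)=W(S\cap K)+W(S\setminus K)$, which gives the third claim.

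Let $S$ be a component and let $T\subseteq S$. If $T$ is a component of $I$, then clearly it is one of $I_S$. Conversely, if $C$ serves as $[A,B]_T$ in $I_S$, then $[C,B]_S$ serves as $[A,B]_T$ in $I$.
\end{proof}

\section{Selection from within the approximate core}

\subsection{Extending lex-max-WS}

Compare solutions by sorting their gains in nondecreasing order and using the lexicographic order. Every nonempty polytope of solutions has a unique maximum in this order. Existence follows from compactness. Uniqueness holds because the midpoint of two distinct solutions with the same sorted gains is better than both. The lex-max-WS solution is the maximum of the WS-core.

Our \emph{extended lex-max-WS} mechanism treats each block $K$ separately. It finds the least $\alpha_K\ge1$ for which the $\alpha_K$-WS-core of $I_K$ contains a solution that is reasonable from above. Among these solutions it selects the lexicographic maximum.

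\begin{theorem}\label{thm:mechanism}
For every instance and every reference point, the extended lex-max-WS mechanism selects a unique solution. Moreover:
\begin{enumerate}
\item This solution is reasonable from above, and lies in the $\alpha$-WS-core for each $\alpha$ of Theorem~\ref{thm:main} that applies to the instance.
\item It is weakly decomposable. If the reference point is produced by a strongly decomposable mechanism, then extended lex-max-WS is strongly decomposable.
\item It equals lex-max-WS whenever the WS-core is nonempty.
\end{enumerate}
\end{theorem}

\begin{proof}
A block with one agent has $\alpha_K=1$. To every other block we can apply Theorem~\ref{thm:main}, as removing agents preserves the class of the valuations. Hence $\alpha_K$ is the optimum of a feasible linear program, and $\alpha_K\le\alpha$. Item~1 follows by summing over the blocks and using Lemma~\ref{lem:blocks}.

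Since $W(\N)=\sum_KW(K)$, the alternative $A^*$ gives every block $K$ welfare $W(K)=u(K)$. Thus no net transfer enters a block. The utilities in $K$ depend only on the restrictions of $W$ and $d$ to $K$. Under the assumption of item~2, passing to a component that contains $K$ changes neither restriction, and $K$ remains a block. This proves item~2.

By Lemma~\ref{lem:blocks}, the WS-core is the product of the WS-cores of the blocks. If it is nonempty, then every $\alpha_K$ equals~1. A lexicographic improvement within one block improves the whole vector, so the maximum of the product is the concatenation of the maxima. This proves item~3.
\end{proof}

\subsection{A Lorenz dominating solution}

When $W$ is submodular, lex-max-WS maximizes the total gain of the $k$ least favored agents, for all $k$ simultaneously~\cite{BF,DR}. Without submodularity, even a nonempty WS-core need not have such a member~\cite{BF}. We show that a relaxation of the anticore restores this property as well.

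Let $\low_k(y)$ be the sum of the $k$ smallest entries of $y-d$. Call a vector $y$ \emph{admissible} if $y\ge d$ and $y(S)\le W(S)$ for all $S$. An admissible vector need not distribute all the welfare. Thus the admissible vectors include the whole WS-core, as well as the utility vector of every lottery over alternatives that dominates the reference point.

\begin{theorem}\label{thm:lorenz}
For every reference point, the $\beta$-WS-core contains a solution $u$ such that $\low_k(u)\ge\low_k(y)$ for all $k$ and all admissible $y$, where:
\begin{enumerate}
\item $\beta=\frac e{e-1}$ for item allocation with XOS valuations.
\item $\beta=\frac92\ln3<5$ for item allocation with subadditive valuations.
\item $\beta=2+\ln n$ for every instance.
\end{enumerate}
For general instances $\beta=\Omega(\log n)$ is necessary, even if $y$ ranges only over the WS-core.
\end{theorem}

The proof is in Appendix~\ref{app:lorenz}. This solution need not be the one selected in Theorem~\ref{thm:mechanism}.

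\subsection{Comparison with related work}

We know of no earlier bounds on the relaxation that the WS-core requires. Theorem~\ref{thm:main} is related to the notion of a large core~\cite{Sharkey}, which for a cost game asks that every vector satisfying the upper bounds lie below some core vector. Theorem~\ref{thm:lorenz} is proved by placing an additive function between a supermodular function and $\beta W$. It may be viewed as an approximate form of Frank's separation theorem~\cite{Frank} for welfare functions. Logarithmic losses are familiar from approximate majorization in other allocation problems~\cite{GM}.

Maniyar~\cite{Maniyar} recently found a Lorenz dominant vector in the core of a combinatorial auction in which buyers are substitutes. That core includes a seller and bounds the utilities of coalitions from below, and there is no reference point.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

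Throughout this appendix $a_i=v_i(A^*)$, so that $a(\N)=W(\N)$ and $a(S)\le W(S)$.

\subsection{Arbitrary instances}

Let $\gamma_i=(a_i-d_i)^+$ and $\delta_i=(d_i-a_i)^+$. If $\delta(\N)=0$, take $u=a$. Otherwise, at most $n-1$ agents have $\gamma_i>0$. Since $\gamma(\N)\ge\delta(\N)$, there is a $\tau$ with $\sum_i\min\{\gamma_i,\tau\}=\delta(\N)$, and necessarily $\tau\ge\delta(\N)/(n-1)$. Put
\[
u_i=a_i+\delta_i-\min\{\gamma_i,\tau\}.
\]
This is a solution, and $d_i\le u_i\le\max\{a_i,d_i\}$. If $\gamma_i\le\tau$ for all $i\in S$, then $u(S)=d(S)\le W(S)$. Otherwise, using $\delta(S)\le d(S)\le W(S)$,
\[
u(S)\le a(S)+\delta(S)-\tau\le a(S)+\Big(1-\frac1{n-1}\Big)\delta(S)\le\Big(2-\frac1{n-1}\Big)W(S).
\]
This proves existence in item~1.

\subsection{Reduction to a rounding problem}

Let $P=\{z\in\mathbb R^n: z(S)\le W(S)\text{ for all }S\}$. For a vector $c$ with positive entries, define $\Phi(c)=\max_{z\in P}c\cdot z$. By linear programming duality,
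\begin{equation}\label{eq:dual}
\Phi(c)=\min\Big\{\sum_S\lambda_SW(S)\;:\;\lambda\ge0,\ \sum_{S\ni i}\lambda_S=c_i\text{ for all }i\Big\}.
\end{equation}
Given an optimal $\lambda$, let $\mu_i$ be the distribution that gives probability $\lambda_S/c_i$ to each set $S\ni i$. Then
\begin{equation}\label{eq:meet}
\Pr_{S\sim\mu_i}[j\in S]\le\min\{1,c_j/c_i\}.
\end{equation}

\begin{lemma}\label{lem:sep}
Let $U\subseteq\mathbb R^n$ be compact and convex. If for every positive vector $c$ some $u\in U$ satisfies $c\cdot u\le\alpha\Phi(c)$, then $U$ intersects $\alpha P$.
\end{lemma}

\begin{proof}
Otherwise, strict separation gives a vector $c$ with $\min_{u\in U}c\cdot u>\sup_{z\in\alpha P}c\cdot z$. As $P$ is closed under decreasing coordinates, $c\ge0$. The sum of coordinates is bounded on $U$ and bounded above on $P$. Hence the strict inequality survives adding a small positive number to every $c_i$, which contradicts the hypothesis.
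\end{proof}

\begin{lemma}\label{lem:reduce}
For a positive vector $c$ write $s_i=\min\{1,1/c_i\}$. Suppose that for every such $c$ and every two alternatives $A,B$,
\begin{equation}\label{eq:key}
\alpha\Phi(c)\ge\sum_ic_i\big(s_iv_i(A)+(1-s_i)v_i(B)\big).
\end{equation}
Then the $\alpha$-WS-core contains a solution with $u_i\le\max\{a_i,d_i\}$ for all $i$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:sep} to the set $U$ of solutions with $d_i\le u_i\le\max\{a_i,d_i\}$ for all $i$. Given $c$, start from $d$ and raise the coordinates to their upper bounds, in increasing order of $c_i$, until their sum reaches $W(\N)$. We obtain $u\in U$ and a threshold $\theta>0$ such that $u_i\ge a_i$ when $c_i<\theta$, and $u_i=d_i$ when $c_i>\theta$. Since $\Phi$ is homogeneous, we may scale $c$ so that $\theta=1$. Then
\[
c\cdot u=a(\N)+\sum_i(c_i-1)u_i\le\sum_i\big(\min\{c_i,1\}a_i+(c_i-1)^+d_i\big)\le\alpha\Phi(c).
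\]
The last step is~\eqref{eq:key} with $A=A^*$, averaged over $B\sim\pi$.
\end{proof}

In the next two subsections we fix $c$ and two allocations $A,B$, and prove~\eqref{eq:key}.

\subsection{Subadditive valuations}

Write $A(T)=\bigcup_{i\in T}A_i$, and likewise for $B$. Let $L$ be a random set that contains each agent $i$ independently with probability $s_i$. Agents in $L$ aim at their bundles in $A$, and the others aim at their bundles in $B$.

In addition, every agent $j$ draws $S^j\sim\mu_j$ and a copy $L^j$ of $L$, with all draws independent. She forms the set
\[
R_j=B_j\cap A\big((S^j\cap L^j)\setminus\{j\}\big),
\]
which simulates the items that others might take from her. The use of an independent simulation of the competition, together with subadditivity, is in the spirit of~\cite{Feige,FFGL}. For every set $S$ we define three allocations to its members.

\begin{center}
\renewcommand{\arraystretch}{1.3}
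\begin{tabular}{|l||c|c|}
\hline
& Bundle of $i\in S\cap L$ & Bundle of $j\in S\setminus L$\\ \hline\hline
{\bf First} & $A_i$ & $B_j\setminus A(S\cap L)$\\ \hline
{\bf Second} & $A_i\setminus\bigcup_{j\ne i}R_j$ & $R_j$\\ \hline
{\bf Third} & $A_i\setminus B(\N\setminus L)$ & $B_j$\\ \hline
\end{tabular}
\end{center}

The bundles in each row are disjoint. We bound the expected total value of an agent over the three allocations.

Fix $j$, draw $S\sim\mu_j$, and condition on $j\notin L$. The set $B_j\cap A(S\cap L)$ has the same distribution as $R_j$. Hence the first two allocations give her expected value $\E[v_j(B_j\setminus R_j)+v_j(R_j)]\ge v_j(B_j)$. The third gives her another $v_j(B_j)$.

Now fix $i$, draw $S\sim\mu_i$, and condition on $i\in L$. The first allocation gives her $v_i(A_i)$. In the second, she loses the piece $A_i\cap B_j$, for $j\ne i$, exactly when $i\in S^j\cap L^j$. These events are independent across $j$, and by~\eqref{eq:meet} the event for $j$ has probability at most
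\[
s_i\min\{1,c_i/c_j\}\le\min\{1,1/c_j\}=s_j.
\]
In the third allocation she receives this piece whenever $j\in L$. These events are also independent, and have probability exactly $s_j$. So her bundle in the third allocation can be coupled to contain the set that she loses in the second. By monotonicity and subadditivity, these two allocations together give her expected value at least $v_i(A_i)$.

Each of the three allocations has welfare at most $W(S)$. Therefore
\[
3\Phi(c)=3\sum_S\lambda_SW(S)\ge2\sum_ic_i\big(s_iv_i(A_i)+(1-s_i)v_i(B_i)\big).
\]
This is~\eqref{eq:key} with $\alpha=\frac32$, and proves existence in item~2.

\subsection{XOS and submodular valuations}

We treat the two classes together. Let $\rho=1/\alpha$ and $\eps=1-\rho$, and define a function $\eta$ on $[0,1]$, as follows:
\[
\begin{array}{lll}
\text{XOS:}&\rho=\frac45,&\eta(s)=0;\\[3pt]
\text{submodular:}\quad&\rho=\frac{2+\sqrt2}4,\quad&\eta(s)=\eps\min\{1,2-2s\}.
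\end{array}
\]
Let $\chi(s)=\rho s+\eta(s)$. As $\rho\ge2\eps$, this is a nondecreasing function from $[0,1]$ to $[0,1]$.

\begin{lemma}\label{lem:chi}
For $0<s\le t\le1$ we have $s(\chi(t)-\chi(s))\le\eps t$.
\end{lemma}

\begin{proof}
Note that $s(t-s)\le t^2/4\le t/4$. Thus the claim holds if the slope of $\chi$ on $[s,t]$ is at most $4\eps$. This covers the XOS case. It also covers the submodular case with $s\ge\frac12$, where the slope is $\rho-2\eps\le4\eps$.

In the remaining case $\chi(s)=\rho s+\eps$, and $8\rho\eps=1$. We have $0\le\chi(t)-\eps\le\sqrt{t/2}$ on $[0,1]$. Indeed, this holds at $t=0,\frac12,1$, where $\chi(t)-\eps$ equals $0,\frac\rho2,\frac1{\sqrt2}$, and between these points $\chi$ is linear while $\sqrt{t/2}$ is concave. Hence
\[
s(\chi(t)-\chi(s))=s(\chi(t)-\eps)-\rho s^2\le\frac{(\chi(t)-\eps)^2}{4\rho}\le\frac t{8\rho}=\eps t.\qedhere
\]
\end{proof}

{\bf Two additive functions for each agent.} We choose nonnegative additive functions $f_i,b_i\le v_i$, supported on $A_i\cup B_i$ and on $B_i$ respectively, such that
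\[
f_i(A_i)=v_i(A_i),\qquad b_i(B_i)=v_i(B_i),\qquad f_i(g)\le b_i(g)\ \text{ for }g\in B_i\setminus A_i.
\]
In the XOS case, take additive functions that attain the maximum at $A_i$ and at $B_i$, and restrict them to these bundles. In the submodular case, let $b_i$ consist of the marginal values along some order of $B_i$. Let $f_i$ consist of the marginal values along an order that lists $A_i$ first, and then lists $B_i\setminus A_i$ in the order used for $b_i$. The required inequalities hold because marginal values are nonincreasing.

Put $r_i=f_i(B_i\setminus A_i)$. In the submodular case $v_i(A_i)+r_i=v_i(A_i\cup B_i)\ge v_i(B_i)$, and in the XOS case $\eta=0$. So in both cases
\begin{equation}\label{eq:eta}
\eta(s_i)\big(v_i(A_i)+r_i-v_i(B_i)\big)\ge0.
\end{equation}

{\bf The rounding.} Call an item $g$ \emph{contested} by $(i,j)$ if $g\in A_i\cap B_j$ and $i\ne j$. For $x\in[0,1]^n$, define for every agent $i$, and for every item $g$ contested by $(i,j)$,
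\[
h_i=x_i\big(v_i(A_i)+r_i\big)+(1-x_i)v_i(B_i),\qquad
\kappa_g=(x_i-x_j)^+b_j(g)+\min\{x_i,x_j\}f_j(g).
\]
Let $C(S)$ be the set of items contested by two members of $S$. We claim that
\begin{equation}\label{eq:round}
W(S)\ge h(S)-\sum_{g\in C(S)}\kappa_g.
\end{equation}
To see this, draw $\xi$ uniformly from $[0,1]$, and let $L=\{i:x_i>\xi\}$. Give $A_i$ to each $i\in S\cap L$, and then give each $j\in S$ whatever is left of $B_j$. Bound the value of agent $j$ from below by $f_j$ if $j\in L$, and by $b_j$ otherwise. If nobody else took items of $B_j$, this bound would have expectation $h_j$. An item $g$ contested by $(i,j)$ is taken from her exactly when $i\in S\cap L$. She then loses $f_j(g)$ if $j\in L$, and $b_j(g)$ otherwise. For $i\in S$ the expected loss is $\kappa_g$, which proves~\eqref{eq:round}.

Charge each $\kappa_g$ to whichever of the two contestants has the smaller entry in $c$, breaking ties arbitrarily. Let $z_i$ be $h_i$ minus the charges to $i$. By~\eqref{eq:round} we have $z\in P$, and hence
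\begin{equation}\label{eq:phi}
\Phi(c)\ge c\cdot z=\sum_jc_jh_j-\sum_{g\text{ contested by }(i,j)}\min\{c_i,c_j\}\kappa_g.
\end{equation}

{\bf The analysis.} Set $x_i=\chi(s_i)$. By~\eqref{eq:eta} and the identity $1-\rho s_j=\rho(1-s_j)+\eps$,
\begin{equation}\label{eq:h}
h_j\ge\rho\big(s_jv_j(A_j)+(1-s_j)v_j(B_j)\big)+\eps v_j(B_j)+\rho s_jr_j.
\end{equation}
The last two terms will pay for the contested items of $B_j$. We claim that if $g$ is contested by $(i,j)$, then
\begin{equation}\label{eq:item}
\min\{c_i,c_j\}\kappa_g\le c_j\big(\eps b_j(g)+\rho s_jf_j(g)\big).
\end{equation}
Both sides are affine in $f_j(g)\in[0,b_j(g)]$, so it suffices to check the two endpoints.

\begin{itemize}
\item For $f_j(g)=0$ we need $\min\{c_i,c_j\}(x_i-x_j)^+\le\eps c_j$. We may assume that $x_i>x_j$. Then $s_j<s_i\le1$, and so $c_j=1/s_j$. As $c_i\le1/s_i$, Lemma~\ref{lem:chi} gives $c_i(x_i-x_j)\le\eps/s_j=\eps c_j$.
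\item For $f_j(g)=b_j(g)$ we have $\kappa_g=x_ib_j(g)$, and need $\min\{c_i,c_j\}x_i\le\eps c_j+\rho c_js_j$. This follows from $x_i\le\eps+\rho s_i$ and $\min\{c_i,c_j\}s_i\le\min\{1,c_j\}=c_js_j$.
\end{itemize}

The contested items of $B_j$ lie in $B_j\setminus A_j$. Summed over them, the right side of~\eqref{eq:item} is therefore at most $c_j(\eps v_j(B_j)+\rho s_jr_j)$. Substituting this bound and~\eqref{eq:h} into~\eqref{eq:phi} gives~\eqref{eq:key} with $\alpha=1/\rho$. This proves existence in items~3 and~4.

\begin{remark}
Given $A^*$, an explicit list for $\pi$, and the functions $f_i,b_i$, such a solution can be found in polynomial time. (For submodular valuations, value queries supply $f_i$ and $b_i$.) Indeed, $\kappa_g=x_if_j(g)+(x_i-x_j)^+(b_j(g)-f_j(g))$ is a maximum of two linear functions of $x$. For each $B$ in the support of $\pi$, introduce variables for $x$, and for nonnegative charges to the two contestants of each $g$ that sum to at least $\kappa_g$. Require $z_i^B$ to be at most $h_i$ minus the charges to $i$. By~\eqref{eq:round}, the averages $\sum_B\pi(B)z^B$ form a polyhedron $Q\subseteq P$, closed under decreasing coordinates. The proofs of Lemmas~\ref{lem:sep} and~\ref{lem:reduce} apply with $Q$ in place of $P$. Thus $U\cap\alpha Q$ is nonempty, and it is described by a linear program of polynomial size.
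\end{remark}

\subsection{The factors are optimal}

Example~1 proves optimality in item~3. In the other examples there are $k\ge2$ \emph{small} agents $1,\dots,k$. Small agent $j$ has value~1 for item $j$, and no value for any other item. In each example the reference allocation is Pareto optimal, and $u$ denotes a member of the $\alpha$-WS-core.

\medskip
{\bf Arbitrary instances.} For $n=2$ there is nothing to prove. For $n\ge3$, take $k=n-1$ items and one further agent $D$. She has value~1 for the set of all items, and value~0 for every other bundle. The reference allocation gives her everything, so $u_D\ge1$. We have $W(\N)=k$ and $W(\{D,j\})=1$. For the small agent $j$ of highest utility,
\[
\alpha\ge u_D+u_j\ge u_D+\frac{k-u_D}k\ge2-\frac1{n-1}.
\]

{\bf Subadditive valuations.} Change the valuation of $D$ to~2 for the set of all $k$ items, and~1 for every other nonempty bundle. Now $u_D\ge2$, $W(\N)=k$ and $W(\{D,j\})=2$. The same computation gives $2\alpha\ge3-\frac2k$, and $k$ can be arbitrarily large.

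\medskip
{\bf Submodular valuations.} Fix an integer $0<q<k$. Besides the $k$ items there is an item $\star$, and besides the small agents there are two agents $D$ and $F$. Agent $D$ has value $k$ for every bundle that contains $\star$, and value $|X|$ for every other bundle $X$. This valuation is budget additive with budget $k$, and hence submodular. Agent $F$ has value $q$ for $\star$, and no value for other items.

The reference allocation gives $\star$ to $F$ and the rest to $D$. Thus $w=u_D+u_F\ge k+q$. The maximum welfare is $2k$, obtained by giving $\star$ to $D$ and serving all the small agents.

Let $S$ consist of $D$, $F$ and the $q$ small agents of highest utility. Then $W(S)\le k+q$. Indeed, if $F$ receives $\star$, then every other item contributes at most~1. Otherwise $D$ contributes at most $k$, and the small agents at most $q$. On the other hand,
\[
u(S)\ge w+\frac qk(2k-w)\ge k+q+\frac{q(k-q)}k.
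\]
With $\theta=q/k$ this gives $\alpha\ge1+\frac{\theta(1-\theta)}{1+\theta}$, which tends to $4-2\sqrt2$ as $\theta\to\sqrt2-1$. The proof of Theorem~\ref{thm:main} is complete. \qed

\section{Proof of Theorem~\ref{thm:lorenz}}\label{app:lorenz}

For $0\le k<n$, let $\ell(k)$ be the maximum of $\low_k(y)$ over the admissible vectors, which form a compact set containing $d$. Let $\ell(n)=W(\N)-d(\N)$. The sequence $\ell$ is nonnegative and $\ell(0)=0$. It is convex, as it is obtained from a maximum of convex sequences by weakly raising the last term. Moreover,
\begin{equation}\label{eq:ell}
d(S)+\ell(|S|)\le W(S)\qquad\text{for all }S.
\end{equation}
Let $U$ be the set of solutions with $u(S)\ge d(S)+\ell(|S|)$ for all $S$. It is compact and convex, and its members satisfy $u\ge d$ and $\low_k(u)\ge\ell(k)$. It suffices to show that $U$ intersects $\beta P$.

Given a positive vector $c$, number the agents so that $c_1\ge\dots\ge c_n$. Put $S_t=\{i:c_i>t\}$ and $\widehat W(c)=\int_0^\infty W(S_t)\,dt$ (the Lov\'asz extension of $W$). By convexity of $\ell$, the vector with entries $u_k=d_k+\ell(k)-\ell(k-1)$ belongs to $U$. By~\eqref{eq:ell}, it satisfies $c\cdot u=\int_0^\infty u(S_t)\,dt\le\widehat W(c)$. In view of Lemma~\ref{lem:sep}, items~1 and~2 will follow from
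\begin{equation}\label{eq:lovasz}
\widehat W(c)\le\beta\Phi(c).
\end{equation}

\subsection{XOS valuations}

Let $\rho=1-1/e$. Fix an optimal allocation for each of the finitely many sets $S_t$. For $t<c_i$, let $w_i^t\le v_i$ be a nonnegative additive function that is supported on the bundle of $i$ in this allocation, and gives that bundle its true value.

Each agent $i$ independently draws $\tau_i\in[0,c_i)$ with density $\rho/(c_i-\rho t)$, which integrates to $-\ln(1-\rho)=1$. Densities of this form are used in the analysis of first price auctions~\cite{ST}. She then bids $w_i^{\tau_i}(g)$ on each item $g$.

For every item $g$ and height $\theta>0$, credit the pair $(g,\theta)$ to the agent of lowest index whose bid on $g$ exceeds $\theta$, if there is one. Let $z_i$ be the total measure credited to $i$. Then $z(S)\le\sum_g\max_{i\in S}w_i^{\tau_i}(g)\le W(S)$, and so $\Phi(c)\ge\E[c\cdot z]$.

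Fix $(g,\theta)$, and let $T_i=\{t<c_i:w_i^t(g)>\theta\}$. These sets are pairwise disjoint finite unions of intervals. Let $T$ be their union, and $|T|$ its length. The pair contributes $|T|$ to $\widehat W(c)$, and $\max\{c_i:\tau_i\in T_i\}$ to $c\cdot z$, where an empty maximum is~0. Define
\[
V(t)=\E\big[\max\{c_i:\tau_i\in T_i\cap[0,t]\}\big].
\]
It suffices to show that $\Delta(t)=V(t)-\rho|T\cap[0,t]|$ is never negative.

The function $\Delta$ is continuous and piecewise smooth, it is constant on intervals outside $T$, and $\Delta(0)=0$. Let $t$ be interior to $T_i$, and let $Y$ be the maximum in the definition of $V(t)$, taken over the agents other than $i$. By independence, and since $\E[Y]\le V(t)$,
\[
V'(t)=\frac{\rho}{c_i-\rho t}\,\E[(c_i-Y)^+]\ge\rho\,\frac{c_i-V(t)}{c_i-\rho t}.
\]
If $\Delta(t)<0$, then $V(t)<\rho t$, and hence $\Delta'(t)\ge0$. So $\Delta$ cannot become negative. Integrating over $\theta$ and summing over $g$ proves~\eqref{eq:lovasz} with $\beta=1/\rho$.

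\subsection{Subadditive valuations}

{\bf Grouping the agents.} For $\sigma\in[0,1)$ and $k\in\mathbb Z$, let $t_k=9^{k+\sigma}$ and $G_k=S_{t_k}\setminus S_{t_{k+1}}$. Since $W(G_k)\ge W(S_{t_k})-W(S_{t_{k+1}})$, we have $\sum_kt_kW(G_k)\ge\frac89\sum_kt_kW(S_{t_k})$. The average of the last sum over $\sigma$ is $\widehat W(c)/\ln9$. Hence we can fix $\sigma$ so that
\begin{equation}\label{eq:groups}
\sum_kt_kW(G_k)\ge\frac8{9\ln9}\widehat W(c).
\end{equation}
For $i\in G_k$, put $k_i=k$ and $c_i'=t_k$, and let $X_i$ be her bundle in a fixed optimal allocation for $G_k$. Monotonicity of $W$ implies that $z^+\in P$ whenever $z\in P$. As $c\ge c'$, it follows that $\Phi(c)\ge\Phi(c')$. We shall prove that
\begin{equation}\label{eq:half}
\Phi(c')\ge\frac12\sum_ic_i'v_i(X_i)=\frac12\sum_kt_kW(G_k).
\end{equation}
Together with~\eqref{eq:groups}, this gives~\eqref{eq:lovasz} with $\beta=\frac92\ln3$.

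\medskip
{\bf Random scores.} Each agent will use random scores that mirror those of her competitors. This idea is due to Correa and Cristi~\cite{CC}, who obtain such scores from a fixed point theorem. We construct them from a branching process.

Take $\lambda$ and $\mu_i$ from~\eqref{eq:dual} for the vector $c'$. In the branching process, a node labeled $i$ independently draws $S\sim\mu_i$, and has one child labeled $j$ for each $j\in S\setminus\{i\}$. Call $j$ a \emph{holder} of item $g$ if $g\in X_j$. In a tree whose root is labeled $i$, let the score $H_i(g)$ be the largest number of nodes on a downward path from the root in which every label is a holder of $g$. In particular, $H_i(g)=0$ if $g\notin X_i$.

The scores are almost surely finite. Indeed, by~\eqref{eq:meet}, a node labeled $i$ has a child labeled $j$ with probability at most
\[
\min\{1,c_j'/c_i'\}=3^{-|k_i-k_j|}\sqrt{c_j'/c_i'}.
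\]
The holders of $g$ lie in distinct groups, and there are finitely many of them. Since $2\sum_{h\ge1}3^{-h}=1$, there is a $\gamma<1$ such that for every holder $i$, the sum of $3^{-|k_i-k_j|}$ over the other holders $j$ is at most $\gamma$. The square roots telescope along a path. So the expected number of paths of holders that start at the root and have $h$ edges is at most $\gamma^h\max_{i,j}\sqrt{c_j'/c_i'}$, which tends to~0.

\medskip
{\bf The allocation.} Given a set $S$, let each member $i$ grow an independent tree with root labeled $i$. Give an item to a member if her score for it is positive and strictly larger than the score of every other member.

Fix $i$, draw $S\sim\mu_i$, and let $Y(g)=\max_{j\in S\setminus\{i\}}H_j(g)$. By the definition of the trees, $H_i(g)=1+Y'(g)$ for $g\in X_i$, where the vector $Y'$ is an independent copy of the vector $Y$. As scores are integers, agent $i$ receives $\{g\in X_i:Y'(g)\ge Y(g)\}$. Exchanging $Y$ and $Y'$ gives a set with the same distribution, and the two sets cover $X_i$. Her expected value is therefore at least $v_i(X_i)/2$. Summing over the agents with weights $c_i'$ and using~\eqref{eq:dual} proves~\eqref{eq:half}.

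\subsection{Arbitrary instances}

{\bf The upper bound.} We adapt the greedy algorithm for set cover~\cite{Chvatal}. The function $f(S)=W(S)-d(S)$ is nonnegative, and is subadditive on disjoint sets. Repeatedly choose a nonempty set $T$ of remaining agents that minimizes $f(T)/|T|$, set $x_i=f(T)/|T|$ for its members, and remove them. The assigned numbers do not decrease from one round to the next.

If $Z$ is the set of agents removed by the end of some round, then $x(Z)\ge f(Z)\ge\ell(|Z|)$. Between these values of $|Z|$, the sum of the $k$ smallest entries of $x$ is linear in $k$. By convexity of $\ell$, it is at least $\ell(k)$ for every $k$.

Now truncate $x$ from above at the level that makes its total $\ell(n)$, and call the result $x'$. The sum of the $k$ smallest entries is unchanged up to some index, and then grows linearly to $\ell(n)$. Hence it is still at least $\ell(k)$, and $u=d+x'$ belongs to $U$.

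Fix a nonempty set $S$, and list its members in order of removal. When the $j$th member from the end was removed, the set $T$ of the last $j$ members was available. Her entry in $x$ is thus at most $f(T)/j\le W(S)/j$. Therefore $u(S)\le d(S)+(1+\ln n)W(S)\le(2+\ln n)W(S)$.

\medskip
{\bf The lower bound.} Take groups $G_1,\dots,G_m$ of $q=2^m$ agents each, and one extra agent. The reference alternative has value~0 for everyone. For $1\le k\le m$, alternative $A^k$ has value $2^k$ for each agent in $G_k\cup\dots\cup G_m$, and value~0 for the earlier groups. Its value for the extra agent is $q(2^{m+1}-(m-k+1)2^k)$, which is at least $2^k$. All the $A^k$ have the same welfare. Hence the value vector $y^k$ of $A^k$ lies in the WS-core, and $\low_{kq}(y^k)=q2^k$.

Suppose that $u$ is in the $\beta$-WS-core and Lorenz dominates every $y^k$. Let $\bar u_j\ge0$ be its average over $G_j$. Then $\sum_{j\le k}\bar u_j\ge2^k$ for every $k$. Let $S$ contain, for each $j$, the $2^{m-j}$ agents of highest utility in $G_j$. We have $W(S)=\max_k2^k\sum_{j\ge k}2^{m-j}<2^{m+1}$, whereas
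\[
u(S)\ge\sum_{j=1}^m2^{m-j}\bar u_j\ge\sum_{k=1}^m2^{m-k-1}\sum_{j\le k}\bar u_j\ge m2^{m-1}.
\]
Thus $\beta\ge m/4$. Since $n=m2^m+1$, this completes the proof. \qed

\end{document}
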